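\documentclass[aps,prl,reprint,nofootinbib,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,bm,booktabs}
\usepackage{ytableau}
\ytableausetup{boxsize=1.15em,centertableaux}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\NF}{\operatorname{NF}}
\newcommand{\LM}{\operatorname{LM}}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\sq}[1]{[#1]}
\newcommand{\An}[1]{\langle\bm{#1}\rangle}
\newcommand{\Sq}[1]{[\bm{#1}]}
\newcommand{\Pp}[3]{\langle\bm{#1}|#2|\bm{#3}]}
\newcommand{\lt}{\tilde\lambda}
\newcommand{\R}{\mathsf R}

\begin{document}

\title{Normal Forms of Massive Scattering Amplitudes at All Multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Effective field theory (EFT) calculations require local amplitudes to be expanded in an independent basis. A recent tensor Gr\"obner-basis method does this for three, four, and five massive particles, using generated rule catalogs whose completeness is open beyond three points. We give a complete rule set for every multiplicity $n\ge4$, all spins, and any mixture of massive and massless particles. It consists of the Schouten identities and seven momentum rules of bracket degree at most four. We prove that reduction terminates in a unique normal form, including at degenerate masses. All mass terms are retained, their coefficients are integer polynomials in the masses, and the operator dimension never increases. The standard monomials are pairs of Young tableaux that avoid a fixed list of patterns in four particle labels.
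\end{abstract}
\maketitle

\indent\textit{Introduction.\enspace}
Polynomial on-shell amplitudes describe the local interactions of an effective field theory (EFT), and massive spinor-helicity variables extend this description to particles of any mass and spin~\cite{ahh,electroweak,contact}. Matching and renormalization require both an independent set of such amplitudes and a way to expand any other amplitude in that set. For massless particles, Young tableaux supply both~\cite{henning,ybasis,li}, and the replacement rules form a quadratic Gr\"obner basis (GB)~\cite{varieties}. For massive particles, the equations of motion mix structures with different numbers of momenta, and the massless rules miss some relations.

Massive bases have been built from tableaux in several ways~\cite{dongshort,dong,heft,dark,st}. Those of Refs.~\cite{dong,heft,dark} reach the minimal operator dimension by linear elimination from a redundant set. Closest to our basis is the planar-graph construction of De~Angelis~\cite{deangelis}, which covers all masses and spins for $n\ge4$. Its completeness and independence were tested numerically on examples, and its graphical decomposition determines relations only up to mass terms. Exact coefficients can be extracted by numerical sampling once a basis is given~\cite{matching}. GBs have also been used in amplitude reconstruction~\cite{delaurentis}, although a complete one was not obtained for $q\bar qt\bar tH$ kinematics~\cite{qttH}.

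Xiao recently obtained a symbolic reduction, with all mass terms, by extending Buchberger's algorithm to little-group tensors~\cite{xiao}. The resulting catalog has 179 rules at four points, where a search through bracket degree eight suggests saturation. At five points it has 1,077 rules through degree six and has not saturated. Mixed massless--massive amplitudes were left open. Here we show that, with a different order and a different notion of divisibility, seven momentum rules suffice for all $n\ge4$, all masses, and all spins. The identities themselves are elementary. Our contribution is to orient them into an exact reduction and to prove that no further rule is ever needed.

\par\smallskip
\indent\textit{Bracket polynomials and tableau division.\enspace}
We first recall the algebra of unconstrained spinors~\cite{sturmfels}. Write $\lambda_i=(u_i,v_i)$ and $\an{ij}=u_iv_j-v_iu_j$, with the same definitions for $\lt_i=(\tilde u_i,\tilde v_i)$ and $\sq{ij}$. Fix a total order $<$ of the labels, called the \emph{alphabet}. A \emph{tableau} has two weakly increasing rows of equal length and strictly increasing columns. It stands for the product of the brackets in its columns. The Schouten replacement
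\begin{equation}\label{eq:schouten}
\an{il}\an{jk}\to\an{ik}\an{jl}-\an{ij}\an{kl},\quad i<j<k<l,
\end{equation}
lowers the sum of the squared distances between bracketed labels. Together with its square version, it therefore expands any bracket product, with integer coefficients, in \emph{pairs} $T=(t,\tilde t)$ of an angle and a square tableau.

Order monomials in the spinor components lexicographically, taking first the $u_i$ in alphabet order, then the $v_i$, $\tilde u_i$, and $\tilde v_i$. The leading monomial (LM) of a tableau records its rows,
\begin{equation}\label{eq:lm}
\LM(t)=\prod_{i\in\text{top}}u_i\prod_{j\in\text{bottom}}v_j ,
\end{equation}
and has coefficient one. Distinct pairs have distinct LMs, so they are linearly independent and totally ordered. The LM of a bracket polynomial is that of the largest pair in its expansion, its \emph{leading pair}.

Two sorted rows of equal length form a tableau exactly when, for every label $k$,
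\begin{equation}\label{eq:ballot}
\#\{\text{bottom entries}\le k\}\le\#\{\text{top entries}<k\}.
\end{equation}
Merging the corresponding rows of two pairs $L$ and $T'$ thus gives a pair $L\cup T'$. By Eq.~\eqref{eq:lm},
\begin{equation}\label{eq:merge}
L\cdot T'=L\cup T'+\text{smaller pairs}.
\end{equation}
We say that $L$ \emph{divides} $T$ if $T=L\cup T'$ for some pair $T'$. This is the notion of division used for GBs in subalgebras~\cite{sagbi}. It does not require a literal factor. For example,
\begin{equation}
\begin{ytableau}1&2\\3&4\end{ytableau}
=\begin{ytableau}2\\3\end{ytableau}\cup\begin{ytableau}1\\4\end{ytableau}
\end{equation}
shows that $\an{23}$ divides $\an{13}\an{24}$. If $j$ immediately follows $i$ in the alphabet, then
\begin{equation}\label{eq:adjacent}
\an{ij}\text{ divides }t\iff u_iv_j\text{ divides }\LM(t),
\end{equation}
because deleting a top $i$ and a bottom $j$ changes both sides of Eq.~\eqref{eq:ballot} equally.

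\par\smallskip
\indent\textit{Massive amplitude reduction.\enspace}
For a massive leg we take $p=\lambda^1\lt^2-\lambda^2\lt^1$ with $\an{\lambda^1\lambda^2}=\sq{\lt^1\lt^2}=m$. Its symmetrized little-group indices are carried by the polarization spinors $\lambda=z_I\lambda^I$ and $\lt=z_I\lt^I$, with $z$ arbitrary. Bold labels denote polarization spinors, also on massless legs. We use $p^2=\det p$, $s_{kl}=2p_k\cdot p_l$, and $\langle i|\lambda_k\lt_k|j]=\an{ik}\sq{kj}$. With $\epsilon_{12}=1$, each leg obeys the \emph{exchange identities}
\begin{equation}\label{eq:exchange}
\begin{aligned}
\lambda_\alpha p_{\beta\dot\beta}-\lambda_\beta p_{\alpha\dot\beta}&=-m\,\epsilon_{\alpha\beta}\lt_{\dot\beta},\\
\lt_{\dot\alpha}p_{\beta\dot\beta}-\lt_{\dot\beta}p_{\beta\dot\alpha}&=m\,\epsilon_{\dot\alpha\dot\beta}\lambda_\beta,\\
p_{\alpha\dot\alpha}p_{\beta\dot\beta}-p_{\beta\dot\alpha}p_{\alpha\dot\beta}&=m^2\epsilon_{\alpha\beta}\epsilon_{\dot\alpha\dot\beta}.
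\end{aligned}
\end{equation}
These are the repeated-label Schouten identities of Refs.~\cite{deangelis,xiao}. They contain the Dirac equations $\langle\bm i|p_i=-m_i[\bm i|$ and $p_i|\bm i]=-m_i|\bm i\rangle$.

A \emph{tensor monomial} is a full Lorentz contraction of $a_i$ copies of $\lambda_i$, $b_i$ copies of $\lt_i$, and $c_i$ copies of $p_i$, for $i=1,\dots,n$. A massive leg of spin $s_i$ has $a_i+b_i=2s_i$. A massless leg of helicity $h_i$ has $m_i=0$ and $(a_i,b_i)=(|h_i|-h_i,|h_i|+h_i)$. Local amplitudes are linear combinations of tensor monomials, regarded as functions on complex on-shell kinematics. We call $c=(c_1,\dots,c_n)$ the \emph{momentum content} and set $q=\sum_ic_i$. The \emph{first momentum} is $p_r$, where $r$ is the least label with $c_r>0$, and $r=\infty$ if $c=0$.

\emph{Unbolding}~\cite{ahh,contact} replaces each $p_i$ by $e_i\equiv\lambda_i\lt_i$ and leaves a bracket product. We expand it in pairs using the alphabet
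\begin{equation}\label{eq:alphabet}
\begin{cases}
1<3<2<4<\dots<n, & r=3,\\
1<2<3<4<\dots<n, & r\ne3.
\end{cases}
\end{equation}
Label $i$ fills $a_i+c_i$ slots of $t$ and $b_i+c_i$ slots of $\tilde t$. For given particles these numbers determine $(a,b,c)$, and we consider only pairs that arise in this way. Each pair $T$ is assigned one tensor monomial $M_T$, its \emph{lift}. Reading column by column, we join the first $c_i$ slots labeled $i$ in $t$ to the first $c_i$ such slots in $\tilde t$, in order, to form momenta $p_i$. The other slots are polarization spinors. Lifts are ordered by two successive comparisons:
\begin{enumerate}
\setlength{\itemsep}{1pt}\setlength{\parsep}{0pt}
\item \emph{Momentum content:} compare $(c_1,\dots,c_n)$ lexicographically. Removing a momentum, or replacing $p_k$ by $p_l$ with $l>k$, lowers the content.
\item \emph{Tableau pair:} at equal content, compare LMs in the alphabet~\eqref{eq:alphabet}.
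\end{enumerate}

Every tensor monomial can be \emph{straightened} into lifts without using momentum conservation. If a bracket joins two slots of the same leg, it either vanishes or becomes a mass term by Eq.~\eqref{eq:exchange}. Otherwise we apply Eq.~\eqref{eq:schouten}, which holds whatever tensors occupy the four slots, until each term unbolds to a pair $T$. Such a term differs from $M_T$ by a permutation of equally labeled slots. By Eq.~\eqref{eq:exchange}, each transposition costs at most a mass term with one or two momenta removed. The mass terms are straightened by induction on $q$. Thus, if $M$ has content $c$ and unbolds to $\sum_T\kappa_TT$, then
\begin{equation}\label{eq:straighten}
M=\sum_T\kappa_TM_T+\text{lifts of lower content},
\end{equation}
with coefficients in $\mathbb Z[m_1,\dots,m_n]$. Contraction patterns are never ranked against one another, so the obstruction to ordering them found in Ref.~\cite{xiao} does not arise.

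Momentum conservation is imposed by seven rules, whose left-hand sides are to be replaced:
\begin{align}
\R_1&:\ p_1=-\sum_{k\ge2}p_k,\nonumber\\
\R_2&:\ \langle\bm1|p_2=m_1[\bm1|-\sum_{k\ge3}\langle\bm1|p_k,\nonumber\\
\R_3&:\ p_2|\bm1]=m_1|\bm1\rangle-\sum_{k\ge3}p_k|\bm1],\nonumber\\
\R_4&:\ s_{23}=m_1^2-\sum_{k\ge2}m_k^2-\sum_{l\ge4}\sum_{k=2}^{l-1}s_{kl},\label{eq:rules}\\
\R_5&:\ \Pp{1}{p_3}{2}=m_1\Sq{12}+m_2\An{12}-\sum_{k\ge4}\Pp{1}{p_k}{2},\nonumber\\
\R_6&:\ \Pp{2}{p_3}{1}=m_2\Sq{21}+m_1\An{21}-\sum_{k\ge4}\Pp{2}{p_k}{1},\nonumber\\
\R_7&:\ \mathsf E(p_4)=\mathsf G-\sum_{k\ge5}\mathsf E(p_k).\nonumber
\end{align}
The first six follow directly from $\sum_kp_k=0$ and the equations of motion. They are massive versions of the rules of the Young tensor method~\cite{li} and appear, with other labels, in Ref.~\cite{deangelis}. In the last rule,
\begin{align}
\mathsf E(p)&=\An{13}\Sq{12}\Pp{2}{p}{3}-\An{12}\Sq{13}\Pp{3}{p}{2}\nonumber\\
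&=\An{23}\Sq{13}\Pp{1}{p}{2}-\An{13}\Sq{23}\Pp{2}{p}{1},\label{eq:E}\\
\mathsf G&=m_1\bigl(\An{12}\An{13}\Sq{23}+\Sq{12}\Sq{13}\An{23}\bigr)\nonumber\\
&\quad+m_2\bigl(\An{12}\Sq{13}\An{23}+\Sq{12}\An{13}\Sq{23}\bigr)\nonumber\\
&\quad+m_3\bigl(\Sq{12}\An{13}\An{23}+\An{12}\Sq{13}\Sq{23}\bigr).\label{eq:G}
\end{align}
The two forms of $\mathsf E$ agree by the Schouten identity. Applying the Dirac equations to the first form for $p_2,p_3$ and to the second for $p_1$ gives $\mathsf E(p_1+p_2+p_3)=-\mathsf G$, which proves $\R_7$. Up to a nonzero constant, $\mathsf E(p)$ is the Levi-Civita contraction $\epsilon(e_1,e_2,e_3,p)$. At three points, $\mathsf G=0$ is the three-vector identity of Ref.~\cite{electroweak}, which was recognized as such a contraction in Ref.~\cite{contact}. The left-hand side of $\R_7$ unbolds to
\begin{equation}\label{eq:calE}
\mathcal E=\an{12}\an{34}\sq{13}\sq{24}-\an{13}\an{24}\sq{12}\sq{34},
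\end{equation}
whose second term is leading.

\begin{table}[tb]
\centering\small
\setlength{\tabcolsep}{6pt}
\begin{tabular}{llc}
\toprule
Rule & Momentum content & Leading pair $L$\\
\midrule
$\R_1$ & $r=1$ & $1$\\
$\R_2$ & $r=2$ & $\an{12}$\\
$\R_3$ & $r=2$ & $\sq{12}$\\
$\R_4$ & $r=2$, $c_3>0$ & $\an{23}\sq{23}$\\
$\R_5$ & $r=3$ & $\an{13}\sq{32}$\\
$\R_6$ & $r=3$ & $\an{32}\sq{13}$\\
$\R_7$ & $r=4$ & $\an{13}\an{24}\sq{12}\sq{34}$\\
\bottomrule
\end{tabular}
\caption{The momentum rules for all $n\ge4$. A rule applies to $M_T$ when the content is as listed and $L$ divides $T$ in the alphabet~\eqref{eq:alphabet}. No rule applies when $r\ge5$.}
\label{tab:rules}
\end{table}

Table~\ref{tab:rules} specifies when each rule applies. If $T=L\cup T'$, the quotient $T'$ serves as the contraction context. The free indices of $\R_1$, $\R_2$, or $\R_3$ are placed in slots of $T'$ labeled $r$, which exist because $c_r>0$. The remaining slots are filled so that the left-hand side has the same $(a,b,c)$ as $T$. This is possible because that side uses only momenta present in $c$ and polarization spinors of legs with $c_i=0$. By Eqs.~\eqref{eq:merge} and~\eqref{eq:straighten}, it straightens to $\pm M_T$ plus smaller lifts. Every term on the right-hand side has lower content. The contracted identity therefore gives an exact replacement
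\begin{equation}\label{eq:step}
M_T\to\sum_{U\prec T}\kappa_UM_U,\qquad\kappa_U\in\mathbb Z[m_1,\dots,m_n].
\end{equation}
A lift to which no rule applies is a \emph{standard monomial}. To reduce an amplitude, we straighten it and then apply Eq.~\eqref{eq:step} in any order.

As an example, take the overlap $H=\An{13}\Sq{13}\Pp{2}{p_3}{2}$ studied at three points in Ref.~\cite{xiao}, now with three vectors and any number of scalars. Both $\R_5$ and $\R_6$ apply. One exchange on leg 3 gives
\begin{equation}
H=\An{23}\Sq{13}\Pp{1}{p_3}{2}+m_3\An{12}\Sq{13}\Sq{23}.
\end{equation}
Using $\R_5$ and then Eq.~\eqref{eq:schouten} leaves only standard monomials, giving the normal form
\begin{align}
\NF(H)={}&\sum_{k\ge4}\Sq{13}\bigl(\An{12}\Pp{3}{p_k}{2}-\An{13}\Pp{2}{p_k}{2}\bigr)\nonumber\\
&+\Sq{13}\An{23}\bigl(m_1\Sq{12}+m_2\An{12}\bigr)\nonumber\\
&+m_3\An{12}\Sq{13}\Sq{23}.
\end{align}
The route through $\R_6$ gives the same expression plus $\sum_{k\ge4}\mathsf E(p_k)-\mathsf G$, which $\R_7$ removes. Thus $\R_7$ is the $S$-polynomial of $\R_5$ and $\R_6$.

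\par\smallskip
\indent\textit{Completeness and Results.\enspace}
Define the derivative order
\begin{equation}
D=q+\tfrac12\sum_i|a_i-b_i|.
\end{equation}
For spins up to one, the corresponding operator has dimension $n+D$.

\smallskip
\noindent\textbf{Theorem.} \emph{Consider $n\ge4$ particles, each either massive with any spin or massless with any helicity.}
\begin{enumerate}
\setlength{\itemsep}{1pt}\setlength{\parsep}{0pt}
\item[(i)] \emph{Every reduction of a tensor monomial terminates in a combination of standard monomials with coefficients in $\mathbb Z[m_1,\dots,m_n]$.}
\item[(ii)] \emph{No term of the result has larger $q$ or $D$ than the input.}
\item[(iii)] \emph{For all nonzero values of the masses of the massive legs, the standard monomials are linearly independent on shell.}
\end{enumerate}
\emph{Hence the normal form does not depend on the reduction route, and it is zero exactly when the amplitude vanishes on shell.}

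\smallskip
To prove (ii), inspect Eqs.~\eqref{eq:schouten}, \eqref{eq:exchange}, and~\eqref{eq:rules}. Each term they produce is of one of three kinds. It preserves $(a,b,q)$, or removes two momenta at fixed $(a,b)$, or removes one momentum and flips the chirality of one polarization spinor. A flip changes $\frac12|a_i-b_i|$ by at most one, so neither $q$ nor $D$ increases. Only finitely many lifts have at most $q$ momenta, and Eq.~\eqref{eq:step} replaces a lift by smaller ones. This proves (i).

Part (iii) is proved in End Matter. We take a combination of standard monomials that vanishes on shell and send its first momentum to infinity along on-shell configurations. Its leading coefficient must then vanish wherever the first few $e_i$ are linearly dependent. That forces its leading pair to contain a pattern from Table~\ref{tab:rules}, a contradiction. Since every $S$-polynomial vanishes on shell, all overlaps then reduce to zero, at every $n$ and every degree. End Matter also treats $n=3$.

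The theorem yields an explicit operator basis of minimal dimension. For every $D_0$, the standard monomials with $D\le D_0$ form a basis for the span of all tensor monomials with $D\le D_0$. No linear system is solved and no mass appears in a denominator. The same basis and the same reduction formulas therefore hold at equal masses and at thresholds.

Table~\ref{tab:vectors} counts the standard monomials for four distinguishable massive vectors. The totals $4$, $56$, and $141$ agree with those of Ref.~\cite{xiao}, where they were found by reducing 39,945 candidates. Here they are counted by hand from Table~\ref{tab:rules}.

\begin{table}[tb]
\centering\small
\setlength{\tabcolsep}{5pt}
\begin{tabular}{clrrr}
\toprule
$D$ & Class & Standard & Assignments & Total\\
\midrule
0 & $A^4$ & 4 & 1 & 4\\
\midrule
2 & $F_-^2A^2$ & 2 & 12 & \\
  & $F_-F_+A^2$ & 1 & 12 & \\
  & $F_-A^3\partial$ & 2 & 8 & \\
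  & $A^4\partial^2$ & 4 & 1 & 56\\
\midrule
4 & $F_-^4$ & 3 & 2 & \\
  & $F_-^2F_+^2$ & 1 & 6 & \\
  & $F_-^3A\,\partial$ & 2 & 8 & \\
  & $F_-^2F_+A\,\partial$ & 1 & 24 & \\
  & $F_-^2A^2\partial^2$ & 3 & 12 & \\
  & $F_-F_+A^2\partial^2$ & 2 & 12 & \\
  & $F_-A^3\partial^3$ & 3 & 8 & \\
  & $A^4\partial^4$ & 5 & 1 & 141\\
\bottomrule
\end{tabular}
\caption{Four-vector bases. The legs $F_-$, $A$, $F_+$ have $(a_i,b_i)=(2,0),(1,1),(0,2)$, and the power of $\partial$ is $q$. The third column counts standard monomials for one assignment of the legs. The fourth counts assignments, including parity conjugates.}
\label{tab:vectors}
\end{table}

A five-point example shows that the last rule is needed. Take five vectors with $a_i=b_i=1$ and one momentum. Each position of the momentum allows three angle and three square tableaux, giving 45 pairs in all. For $r=1,\dots,5$, Table~\ref{tab:rules} retains $0,1,2,8,9$ of them. The total of 20 matches $45-5^2$, where $5^2$ counts the contractions of the five polarizations with the total momentum. Without $\R_7$ there would be 21.

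These results give exact normal forms for four-dimensional local amplitudes at any multiplicity, including mixed processes such as $q\bar qt\bar tH$. The rule set stays small because Eq.~\eqref{eq:exchange} handles all changes of contraction pattern and tableau division handles all Schouten rearrangements. Our order differs from that of Ref.~\cite{xiao}, and we do not determine the degree at which the catalogs defined there saturate. For identical particles, reducing the permuted standard monomials gives the exact permutation matrices needed for symmetrization. An explicit description of the symmetrized basis is left for future work.

\newpage
\setcounter{equation}{0}
\renewcommand{\theequation}{E\arabic{equation}}
\section*{End Matter}

\subsection*{On-shell coordinates and large-momentum limits}
Fix the masses. On the open set $\Omega$ of spinors with all $u_i,\tilde u_i\ne0$, put $\eta_i=(0,1/u_i)$ and $\tilde\eta_i=(0,1/\tilde u_i)$, so that $\an{\lambda_i\eta_i}=\sq{\lt_i\tilde\eta_i}=1$. For any $x_i\in\mathbb C$, define
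\begin{equation}\label{eq:param}
p_i=x_ie_i+m_iw_i,\qquad w_i=\lambda_i\tilde\eta_i-\eta_i\lt_i .
\end{equation}
This is an on-shell leg with polarization spinors $\lambda_i,\lt_i$. For a massive leg, take $z=(1,0)$, $\lambda^I=(\lambda,m\eta)$, and $\lt^I=(\lt,x\lt+m\tilde\eta)$. For a massless leg, take the helicity spinors $(\lambda,x\lt)$ if $h\le0$ and $(x\lambda,\lt)$ if $h>0$. The only remaining constraint is
\begin{equation}\label{eq:cons}
\sum_ix_ie_i+K=0,\qquad K=\sum_im_iw_i .
\end{equation}

Suppose that $\mathcal A=\sum_T\kappa_TM_T$ is a nontrivial combination of standard monomials that vanishes on shell. After substituting Eq.~\eqref{eq:param}, it is a polynomial in $x$ with coefficients holomorphic on $\Omega$. A lift $M_T$ of content $c$ becomes $x^cT$ plus terms whose $x$-monomials properly divide $x^c$. From now on, let $c$ be the largest content in $\mathcal A$, with first momentum $p_r$. The lexicographically leading term of $\mathcal A$ is then $x^cf$, where
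\begin{equation}
f=\sum_{T\text{ of content }c}\kappa_TT\ne0 .
\end{equation}
The leading pair $T_*=(t,\tilde t)$ of $f$ is standard, so $r\ge2$. By the choice of $c$, the polynomial $\mathcal A$ does not involve any $x_i$ with $i<r$. For finite $r$ we write
\begin{equation}
\mathcal A=x_r^{c_r}g(x_{r+1},\dots,x_n)+\text{lower powers of }x_r .
\end{equation}
The leading coefficient of $g$ is $f$.

Two limits constrain $g$. Both use the fact that the variations $\delta\lambda_i\,\lt_i+\lambda_i\,\delta\lt_i$ fill the three-dimensional space $e_i^\perp$.

\emph{Limit A. Suppose that $\sum_{i\le r}y_ie_i=0$ at a point of $\Omega$, with $y_r=1$, and that the $e_i$ with $y_i\ne0$ are not all parallel. Then $g$ vanishes there for all $x_{r+1},\dots,x_n$, and so $f$ vanishes there.}

To see this, set $x_i=y_i/\tau$ for $i\le r$ and hold the other $x_k$ fixed. Equation~\eqref{eq:cons} becomes
\begin{equation}
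\sum_{i\le r}y_ie_i+\tau\Bigl(\sum_{k>r}x_ke_k+K\Bigr)=0 .
\end{equation}
It holds at $\tau=0$. Its derivative with respect to the spinors is surjective there, since the image contains two distinct hyperplanes $e_i^\perp$. The implicit function theorem gives solutions for small $\tau$ that tend to the given spinors. Along them, $0=\tau^{c_r}\mathcal A\to g$.

\emph{Limit B. Suppose that, at a point of $\Omega$, $e_j\parallel e_r$ for some $j<r$ and $e_l\cdot e_r\ne0$ for some $l$. Then $g$ vanishes there whenever}
\begin{equation}\label{eq:tangent}
e_r\cdot Q=0,\qquad Q=\sum_{k\ne j,r}x_ke_k+K .
\end{equation}

Here $ye_j+e_r=0$ for some $y\ne0$. Set $x_j=y/\tau$ and $x_r=1/\tau$, and shift the spinors of leg $j$ to $\lambda_j+\tau\delta$ and $\lt_j+\tau\tilde\delta$. Equation~\eqref{eq:cons} becomes
\begin{equation}
y\bigl(\delta\,\lt_j+\lambda_j\tilde\delta\bigr)+Q+O(\tau)=0 ,
\end{equation}
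which is holomorphic at $\tau=0$. The first term ranges over $e_r^\perp$, so Eq.~\eqref{eq:tangent} gives a solution at $\tau=0$. The derivative with respect to $(\delta,\tilde\delta,x_l)$ is surjective because $e_l\notin e_r^\perp$. The solution therefore extends to small $\tau$, and again $0=\tau^{c_r}\mathcal A\to g$.

\subsection*{Independence of the standard monomials}
We now obtain a contradiction for each $r$. Introduce the irreducible varieties
\begin{equation}
\begin{aligned}
Z_{ij}&=\{\an{ij}=\sq{ij}=0\},\\
Y&=\{\an{12}=\an{13}=\an{23}=0\},
\end{aligned}
\end{equation}
and the square-bracket counterpart $\tilde Y$ of $Y$. A polynomial that vanishes at generic points of an irreducible variety vanishes on all of it, including the points outside $\Omega$. Label 1 is first in both alphabets, so $\LM(f)$ never contains $v_1$ or $\tilde v_1$.

\emph{Case $r=2$, $c_3=0$.} Apply Limit B with $j=1$ and $l=3$ at a generic point of $Z_{12}$. Equation~\eqref{eq:tangent} can be solved for $x_3$, which does not occur in $g$. Hence $f$ vanishes on $Z_{12}$, and in particular when $v_1=v_2=\tilde v_1=\tilde v_2=0$. Every monomial of $f$ thus contains one of these variables, so $\LM(f)$ contains $v_2$ or $\tilde v_2$. A bottom entry 2 lies below a 1. Therefore $\R_2$ or $\R_3$ applies to $T_*$.

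\emph{Case $r=2$, $c_3>0$.} Write $g=\sum_{k=0}^{c_3}g_kx_3^k$ and $Q'=\sum_{k\ge4}x_ke_k+K$. The same limit shows that $g$ vanishes at $x_3=-e_2\cdot Q'/e_2\cdot e_3$. Clearing denominators gives
\begin{equation}\label{eq:cleared}
\sum_{k=0}^{c_3}g_k\,(-e_2\cdot Q')^k(e_2\cdot e_3)^{c_3-k}=0 ,
\end{equation}
which holds on all of $Z_{12}\cap\Omega$ by continuity. On the irreducible subvariety $Y\cap\{\sq{12}=0\}$ we have $e_2\cdot e_3=0$, while generically $e_2\cdot e_4\ne0$. There $e_2\cdot Q'$ is a nonzero polynomial in $x$, so $g_{c_3}$ vanishes, and with it $f$. In particular, $f=0$ when $v_1=v_2=v_3=\tilde v_1=\tilde v_2=0$.

Since $\R_2$ and $\R_3$ do not apply, $\LM(f)$ contains neither $v_2$ nor $\tilde v_2$. It must therefore contain $v_3$. It also contains $u_2$, because $c_2>0$ puts label 2 in $t$. By Eq.~\eqref{eq:adjacent}, $\an{23}$ divides $t$. The same argument with the chiralities exchanged shows that $\sq{23}$ divides $\tilde t$. Therefore $\R_4$ applies.

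\emph{Case $r=3$.} Now $g$ involves neither $x_1$ nor $x_2$. Apply Limit B with $(j,l)=(1,2)$ and with $(j,l)=(2,1)$, solving Eq.~\eqref{eq:tangent} for $x_l$. This shows that $f$ vanishes on $Z_{13}$ and $Z_{23}$. At a generic point of $Y$ or $\tilde Y$, the vectors $e_1,e_2,e_3$ span a plane and no two are parallel. Limit A shows that $f$ vanishes on $Y$ and $\tilde Y$ as well.

The vanishing ideal of $Z_{ij}$ is $(\an{ij},\sq{ij})$, since the generators are irreducible and involve disjoint variables. Their LMs are coprime, so they form a GB~\cite{clo}. Thus one of these LMs divides $\LM(f)$ whenever $f$ vanishes on $Z_{ij}$.

Let $A$ and $B$ be the statements that $\an{13}$ and $\an{32}$, respectively, divide $t$. Define $\tilde A$ and $\tilde B$ likewise for $\tilde t$. In the alphabet $1<3<2$ both brackets have adjacent labels, so Eq.~\eqref{eq:adjacent} applies; this is the reason for the choice~\eqref{eq:alphabet}. Vanishing on $Z_{13}$ gives $A\vee\tilde A$, and vanishing on $Z_{23}$ gives $B\vee\tilde B$.

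Vanishing on $Y$, which contains $\{v_1=v_2=v_3=0\}$, puts a 3 or a 2 in the bottom row of $t$. A bottom 3 gives $A$. Otherwise there is a bottom 2, and $c_3>0$ puts a 3 in the top row, which gives $B$. Including the same argument for $\tilde Y$, we have
\begin{equation}
(A\vee\tilde A)\wedge(B\vee\tilde B)\wedge(A\vee B)\wedge(\tilde A\vee\tilde B).
\end{equation}
If $A$ and $\tilde B$ both hold, $\R_5$ applies. If either fails, these clauses force both $B$ and $\tilde A$, and $\R_6$ applies.

\emph{Case $r=4$.} The polynomial $\mathcal E$ of Eq.~\eqref{eq:calE} is proportional to $\det(e_1,e_2,e_3,e_4)$. It has no repeated factor, because it is linear in each spinor. Its irreducible factors are Lorentz invariant, so every component of $\{\mathcal E=0\}$ meets $\Omega$.

In $\Omega$, the null vectors $e_1,e_2,e_3$ are dependent only if two are parallel or all three lie in a totally null plane. This happens on $Z_{12}$, $Z_{13}$, $Z_{23}$, $Y$, and $\tilde Y$. These loci and the $Z_{i4}$ have codimension two. At a generic point of any component of $\{\mathcal E=0\}$, the vector $e_4$ is therefore a combination of $e_1,e_2,e_3$ and is parallel to none of them. Limit A gives $f=0$ there, so $f=\mathcal Ef'$. The quotient $f'$ is Lorentz invariant and hence a bracket polynomial~\cite{sturmfels}. By Eq.~\eqref{eq:merge}, the leading pair of $\mathcal E$ divides $T_*$. Therefore $\R_7$ applies.

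\emph{Case $r\ge5$, including $c=0$.} For generic spinors and arbitrary $x_5,\dots,x_n$, Eq.~\eqref{eq:cons} can be solved for $x_1,\dots,x_4$. These variables do not occur in $\mathcal A$. Hence $\mathcal A$ is the zero polynomial, contradicting $f\ne0$.

In each of the other cases a rule applies to $T_*$, although $T_*$ is standard. This proves part (iii) of the theorem.

\subsection*{The three-point case}
Let $n=3$ with at least one massive leg, and label the legs so that $m_3\ne0$. We keep $\R_1,\dots,\R_6$. If all three legs are massive, we replace $\R_7$ by $\mathsf G=0$, applied at $c=0$ with leading pair $\an{12}\an{13}\sq{23}$. This rule lowers the order, so reduction terminates, but it requires division by $m_1$. The standard monomials are again independent. Only two steps of the proof above used a fourth leg.

The first is the nonvanishing of $e_2\cdot Q'$ in Eq.~\eqref{eq:cleared}. Now $Q'=K$, and $e_i\cdot w_i=0$ gives, on $Z_{12}$,
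\begin{equation}
2e_2\cdot K=m_3\bigl(\an{23}\sq{2\tilde\eta_3}-\an{2\eta_3}\sq{23}\bigr).
\end{equation}
This is nonzero when exactly one of $\an{23}$ and $\sq{23}$ vanishes, as required.

The second is the case $c=0$, where $\mathcal A=f$. When $e_1,e_2,e_3$ are independent, Eq.~\eqref{eq:cons} is solvable exactly when $\mathsf E(K)=-\mathsf G$ vanishes. As in the case $r=4$, it follows that $f$ vanishes on every component of $\{\mathsf G=0\}$.

The factors of $\mathsf G$ are Lorentz invariant and homogeneous in each leg. A repeated factor would be linear in the brackets of two legs. Its cofactor would then be a bracket of the third leg with itself, which is zero. So $\mathsf G$ has no repeated factor and divides $f$. If all legs are massive, the added rule applies to $T_*$. If one leg is massless, $f$ is independent of one of its spinors, whereas $\mathsf G$ depends on both, and so $f=0$. Either conclusion is a contradiction.

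\subsection*{Counting the four-vector basis}
Reduction preserves $(a,b)$ on terms with unchanged $q$. By the theorem, the number of standard monomials with given $(a,b,q)$ is therefore the dimension of that sector modulo amplitudes with fewer momenta. It is invariant under relabeling and parity, so one assignment suffices for each row of Table~\ref{tab:vectors}. For $q=0$ every pair is standard.

For $q>0$ we assign the fields to legs $1,\dots,4$ in the order written. The list below gives the contents $c_2c_3c_4$ of the standard monomials, with multiplicities as superscripts.
\begin{center}\small
\begin{tabular}{ll}
\toprule
Class & Contents\\
\midrule
$F_-A^3\partial$ & $(001)^2$\\
$A^4\partial^2$ & $(101),\ (011)^2,\ (002)$\\
$F_-^3A\,\partial$ & $(010)^2$\\
$F_-^2F_+A\,\partial$ & $(001)$\\
$F_-^2A^2\partial^2$ & $(011)^3$\\
$F_-F_+A^2\partial^2$ & $(101),\ (002)$\\
$F_-A^3\partial^3$ & $(102),\ (012)^2$\\
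$A^4\partial^4$ & $(202),\ (103),\ (022)^2,\ (013)$\\
\bottomrule
\end{tabular}
\end{center}
For example, consider $A^4\partial^2$ with content $(011)$. In the alphabet $1<3<2<4$, the angle tableaux are $\an{12}\an{34}^2$ and $\an{13}\an{34}\an{24}$. The first is divisible by $\an{32}$ but not by $\an{13}$, and the second by $\an{13}$ but not by $\an{32}$. The square tableaux have the same form. Rules $\R_5$ and $\R_6$ remove the two mixed pairs and leave two standard monomials.

\end{document}
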